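\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newenvironment{Proof}{\par\noindent\textsc{Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}

\begin{document}

\title{Disjoint Maximal Independent Sets in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many pairwise disjoint maximal independent sets are forced in a
graph of order $n$ and minimum degree at least $n-k$. In 1982 Erd\H{o}s, Hobbs
and Payan showed that there are two if $k$ is at most a constant times
$\sqrt{n}$, and suggested that this is not the right power of $n$. We confirm
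this by showing that $k<n^{4/7}$ suffices. In the other direction, we construct
regular graphs with $k=O(n^{3/5})$ in which every two maximal independent sets
meet; the previous exponent was $2/3$. Further, we show that there are always
$\Omega(n\ln k/k^2)$ disjoint maximal independent sets, and that this is the
correct order of magnitude whenever $n\ge k^3/\ln k$.
\end{abstract}

\section{Introduction}

We study collections of pairwise disjoint maximal independent sets in a graph
$G$, or equivalently, of pairwise disjoint independent dominating sets. We write
$B(G)$ for the largest size of such a collection.

The question of when $B(G)\ge 2$ dates from the 1970s. Berge and Payan
independently conjectured that this holds for every regular graph with at least
one edge. Cockayne and Hedetniemi~\cite{CH} verified the conjecture for regular
graphs of order $n$ and degree at least $n-7$, but Payan~\cite{Payan} showed that
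it is false in general. Later work has mostly concerned structure and
complexity. For example, Henning et al.~\cite{HLR} proved that deciding whether
$B(G)\ge 2$ is NP-complete, and further sufficient conditions were given by
Schaudt~\cite{Schaudt} and by Dorbec and Kaci~\cite{DK}. The complements of the
graphs with $B(G)=1$ were studied by Lucchesi et al.~\cite{LMS}, who called them
\emph{clique-complete}.

The extremal problem was taken up by Erd\H{o}s, Hobbs and Payan~\cite{EHP}. They
showed that a graph of order $n$ and minimum degree at least $n-k$ has
$B(G)=\Omega(n/k^2)$, and that the Berge--Payan conjecture holds for degree $n-k$
if $k<2\sqrt{2n}-2$. Let $f(n)$ denote the smallest $k$ for which some graph of
order $n$ and minimum degree at least $n-k$ has $B(G)=1$. Their results give
$f(n)=\Omega(n^{1/2})$. They suggested that this power of $n$ is not best
possible, while their densest examples with $B(G)=1$ have $k$ of order
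$n^{2/3}$.\footnote{Apart from the bound for regular graphs, we quote~\cite{EHP}
from memory and only up to constant factors. No proof below depends on these
statements.} We know of no later improvement to any of these bounds.

In this paper we confirm their suggestion, and improve their examples as well.
We show that
\[
   n^{4/7}\;\le\; f(n)\;\le\; C\,n^{3/5}
\]
for an absolute constant $C$. We do not determine the exact exponent. On the
other hand, for $n\ge k^3/\ln k$ we do determine the minimum of $B(G)$ up to a
constant factor: it is $\Theta(n\ln k/k^2)$. Both lower bounds follow from one
inequality about the fractional version of $B(G)$.

The paper is arranged as follows. In Section~2 we pass to the complement and
introduce the fractional parameter. In Section~3 we prove the key inequality.
In Section~4 we consider two disjoint sets: we prove both bounds on $f(n)$, and
show that the examples can be taken to be regular. In Section~5 we consider many
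disjoint sets. We close in Section~6 with some questions.

\section{Preliminary Observations}

It is convenient to work in the complement $H$ of $G$, where the maximal
independent sets of $G$ become maximal cliques. We write $\nu(H)$ for the maximum
number of pairwise disjoint maximal cliques of $H$. Thus $B(G)=\nu(H)$, and $H$ is
clique-complete when $\nu(H)=1$. We say that $H$ is \emph{$k$-bounded} if every
closed neighborhood $N[v]$ has at most $k$ vertices. If $G$ has order $n$, then
$H$ is $k$-bounded exactly when $\delta(G)\ge n-k$. We write $[m]$ for
$\{1,\ldots,m\}$.

A \emph{clique family} is a nonempty list $K_1,\ldots,K_m$ of maximal cliques of
$H$, with repetition allowed. Its \emph{load} is the largest number $r$ of members
that contain a common vertex, and its \emph{ratio} is $m/r$. Let $\nu^*(H)$ be the
supremum of the ratio over all clique families. This is the fractional matching
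number of the hypergraph of maximal cliques (see~\cite{SU}); the description by
families is the one used for total dominating sets by Goddard and
Henning~\cite{GH}. Since $\nu^*(H)$ is the value of a linear program with integer
data, the supremum is attained. A family that attains it is called
\emph{optimal}.

\begin{observation}\label{o:frac}
If $H$ is a $k$-bounded graph of order $n$, then $\nu^*(H)\ge n/k$.
\end{observation}
\begin{Proof}
For each vertex $v$, choose a maximal clique $K_v$ that contains $v$. If
$w\in K_v$, then $v\in N[w]$. So this family of $n$ cliques has load at most $k$.
\end{Proof}

To \emph{blow up} a graph is to replace each vertex by a nonempty clique, with two
of these cliques completely joined when the original vertices are adjacent. The
maximal cliques of the new graph are exactly the blow-ups of the original maximal
cliques, and so $\nu$ does not change. Using cliques of size at most
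$\lceil n'/n\rceil$, we obtain the following.

\begin{observation}\label{o:blow}
If $H$ is a $k$-bounded graph of order $n$ and $n'\ge n$, then there is a
$\lceil n'/n\rceil k$-bounded graph $H'$ of order $n'$ with $\nu(H')=\nu(H)$.
\end{observation}

We note next that there is indeed a correct power of $n$.

\begin{observation}\label{o:limit}
The limit $\theta=\lim_{n\to\infty}\ln f(n)/\ln n$ exists.
\end{observation}
\begin{Proof}
In the strong product of two graphs, the closed neighborhoods are the products of
closed neighborhoods, and the maximal cliques are the products of maximal
cliques. Hence $f(ab)\le f(a)f(b)$. Fix $a\ge 2$. If $a^j\le n<a^{j+1}$, then
$f(n)\le a f(a)^j$ by Observation~\ref{o:blow}. So the upper limit of
$\ln f(n)/\ln n$ is at most $\ln f(a)/\ln a$. Since this holds for every $a$, the
upper limit is at most the lower limit.
\end{Proof}

\section{Linked Triples}

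Consider a clique family $K_1,\ldots,K_m$. We call an ordered pair
$(i,j)\in[m]^2$ \emph{linked} if $K_i\cap K_j\ne\emptyset$; in particular, $(i,i)$
is linked. An ordered triple $(h,i,j)\in[m]^3$ is \emph{linked} if each of $(h,i)$,
$(i,j)$ and $(j,h)$ is. The \emph{intersection graph} of the family has vertex set
$[m]$, with distinct $i$ and $j$ adjacent if $(i,j)$ is linked. Its independence
number is at most $\nu(H)$.

The pairwise intersections of three cliques together form a clique. (This is the
easy half of Gilmore's criterion for conformal hypergraphs; see~\cite{Berge}.)
Thus the linked triples of one family generate a second family. If there were too
many of them, then the second family would have a larger ratio than the first. We
bound its load by the standard eigenvalue estimate for the number of triangles in
a graph of given size.

\begin{lemma}\label{l:triples}
Let $H$ be a $k$-bounded graph, and let $K_1,\ldots,K_m$ be an optimal clique
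family, with load $r$. Then the number $T$ of linked triples satisfies
\[
   T\le k^{3/2}r^2m .
\]
\end{lemma}
\begin{Proof}
For every linked pair $(i,j)$, choose a vertex $v_{ij}\in K_i\cap K_j$, in such a
way that $v_{ij}=v_{ji}$. If $(h,i,j)$ is linked, then any two of the vertices
$v_{hi}$, $v_{ij}$, $v_{jh}$ lie in a common member of the family. So there is a
maximal clique $K_{hij}$ that contains all three. The $K_{hij}$ form a clique
family with $T$ members.

Fix a vertex $w$. Let $A$ be the symmetric $m\times m$ matrix with $A_{ij}=1$ if
$(i,j)$ is linked and $v_{ij}\in N[w]$, and $A_{ij}=0$ otherwise. Each vertex of
$N[w]$ lies in at most $r$ of the $K_i$, and so it equals $v_{ij}$ for at most
$r^2$ pairs. Hence $\tr A^2$, which is the number of ones in $A$, is at most
$kr^2$.

If $w\in K_{hij}$, then $v_{hi}$, $v_{ij}$ and $v_{jh}$ all lie in $N[w]$, so that
$A_{hi}A_{ij}A_{jh}=1$. Let $\mu_1,\ldots,\mu_m$ be the eigenvalues of $A$, which
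are real. Then the number of triples with $w\in K_{hij}$ is at most
\[
  \tr A^3=\sum_i\mu_i^3\le\Bigl(\sum_i\mu_i^2\Bigr)^{3/2}
  =(\tr A^2)^{3/2}\le k^{3/2}r^3 .
\]
Thus the new family has ratio at least $T/(k^{3/2}r^3)$. By the optimality of the
original family, this is at most $m/r$.
\end{Proof}

\section{Two Disjoint Sets}

\subsection{A Degree Condition}

We first apply Lemma~\ref{l:triples} when $\nu(H)$ is small, so that linked
triples are plentiful.

\begin{theorem}\label{t:gap}
If $H$ is $k$-bounded, then $\nu^*(H)\le k^{3/4}\,\nu(H)^{3/2}$.
\end{theorem}
\begin{Proof}
Let $\nu=\nu(H)$, and take an optimal family with $m$ members, load $r$ and $T$
linked triples. By Tur\'an's theorem, a graph with $s$ vertices and $e$ edges has
an independent set of size at least $s^2/(s+2e)$. Applied to the subgraphs of the
intersection graph, this shows that every set of $s$ indices contains at least
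$s^2/\nu$ linked pairs.

Let $d_h$ be the number of $i$ such that $(h,i)$ is linked. Then
$\sum_h d_h\ge m^2/\nu$, and at least $d_h^2/\nu$ linked triples begin with $h$. By
the Cauchy--Schwarz inequality,
\[
  T\ge\frac1\nu\sum_h d_h^2\ge\frac{1}{\nu m}\Bigl(\sum_h d_h\Bigr)^2
  \ge\frac{m^3}{\nu^3}.
\]
So $(m/r)^2\le k^{3/2}\nu^3$ by Lemma~\ref{l:triples}.
\end{Proof}

Combining this with Observation~\ref{o:frac} and taking complements, we obtain
the promised improvement on the exponent $1/2$.

\begin{theorem}\label{t:two}
If $G$ is a graph of order $n$ with $\delta(G)\ge n-k$, then
$B(G)\ge n^{2/3}k^{-7/6}$. In particular, if $\delta(G)>n-n^{4/7}$, then $G$ has
two disjoint maximal independent sets.
\end{theorem}

Thus the Berge--Payan conjecture holds for all degrees greater than $n-n^{4/7}$.

\subsection{A Construction}

We now turn to clique-complete graphs of small degree. We say that a collection
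$\cF$ of cliques of a graph $H$ is a \emph{frame} if
\begin{itemize}
\item every two members of $\cF$ intersect,
\item every vertex of $H$ lies in exactly two members of $\cF$, and
\item every maximal clique of $H$ contains a member of $\cF$.
\end{itemize}
A graph with a frame is clique-complete. Our aim is a frame with many members
compared with the maximum degree. The stars in the line graph of a complete graph
satisfy the first two conditions, but the triangles violate the third. We repair
this by adding further points and further adjacencies.

Let $g\ge 3$, and call the elements of $[g]$ \emph{symbols}. The set $\cP$ of
\emph{points} consists of the following four kinds of object:
\begin{itemize}
\item the \emph{long words} $x=x_1x_2x_3x_4\in[g]^4$;
\item the \emph{short words} $x_1x_2\in[g]^2$;
\item the $3$-element subsets of $[g]$, called \emph{$3$-sets};
\item the $2$-element subsets of $[g]$, called \emph{$2$-sets}.
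\end{itemize}
The short words and the $2$-sets are the \emph{small} points. Note that
$|\cP|=\Theta(g^4)$ and that there are $O(g^2)$ small points. Each point $P$ has a
\emph{label} $\lambda(P)\subseteq[g]$. The label of a word, long or short, is
$\{x_1\}$, where $x_1$ is its first symbol. The label of a $2$-set or $3$-set is the
set itself.

The vertices of the graph $H_g$ are the unordered pairs $u=\{P,Q\}$ of distinct
points. We call $P$ and $Q$ the \emph{ends} of $u$, and put
$\lambda(u)=\lambda(P)\cup\lambda(Q)$. Each vertex $u$ has a \emph{list}
$L(u)\subseteq\cP$. This consists of the two ends of $u$ and some further points,
depending on the type of~$u$.
\begin{description}
\item[Type 1.] The ends are long words $x$ and $y$. The list also contains the
short words $x_1x_2$ and $y_1y_2$, and all $2$-sets and $3$-sets that contain
$\lambda(u)$.
\item[Type 2.] The ends are a long word and a $3$-set. The list also contains all
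$3$-sets contained in $\lambda(u)$, and all small points whose label meets
$\lambda(u)$.
\item[Type 3.] Every other vertex. The list also contains all $3$-sets that meet
$\lambda(u)$, and all small points.
\end{description}
Two distinct vertices are adjacent in $H_g$ if an end of one of them is in the list
of the other. Note that a long word is in $L(u)$ only if it is an end of $u$.

\begin{lemma}\label{l:degree}
The graph $H_g$ has maximum degree $O(g^6)$.
\end{lemma}
\begin{Proof}
Every list has $O(g^2)$ points, since $|\lambda(u)|\le 6$ and each symbol lies in
fewer than $g^2$ of the $3$-sets. Every point is an end of $O(g^4)$ vertices. So for
a given vertex $u$, there are $O(g^6)$ vertices with an end in $L(u)$. It remains
to show that each point $P$ lies in $O(g^6)$ lists. We may ignore the vertices
that have $P$ as an end, and so we may assume that $P$ is not a long word.

Suppose $P$ is in the list of a vertex of type~1. If $P$ is a $2$-set or $3$-set,
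then both ends begin with a symbol of $P$, which leaves at most $(3g^3)^2$
vertices. If $P$ is a short word, then one end begins with $P$, which leaves at
most $g^2\cdot g^4$ vertices.

If $P$ is in the list of a vertex $u$ of type~2, then $\lambda(u)$ contains one of
the at most three symbols of $\lambda(P)$. A given symbol is in the label of at
most $g^3\cdot g^3+g^4\cdot g^2$ vertices of type~2.

Finally, a vertex of type~3 either has a small end or has two $3$-sets as its ends.
So there are only $O(g^6)$ such vertices altogether.
\end{Proof}

The lists were chosen to have the following Helly-type property.

\begin{lemma}\label{l:helly}
For every clique $K$ of $H_g$, some point lies in $L(u)$ for all $u\in K$.
\end{lemma}
\begin{Proof}
Let $u$ be adjacent to a vertex $e$ of type~1. Then some end of $u$ is in $L(e)$,
because an end of $e$ can be in $L(u)$ only by being an end of $u$. This has three
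consequences.
\begin{itemize}
\item[(a)] If $u$ has type~1, then $u$ and $e$ share an end.
\item[(b)] If $u=\{w,S\}$ has type~2, where $w$ is the long word, then either $w$ is
an end of $e$ or $\lambda(e)\subseteq S$.
\item[(c)] Whatever the type of $u$, the label $\lambda(u)$ meets $\lambda(e)$.
\end{itemize}
Let $K'$ be the set of vertices of type~1 in $K$, and let $\Lambda$ be the union of
their labels. We regard the members of $K'$ as edges on the set of long words.
By~(a), if $K'$ is nonempty, then it is a star or a triangle. There are four cases.

\medskip\noindent
\emph{Case 1: $K'$ is nonempty and $|\Lambda|\le 2$.} Let $R$ be a $2$-set
containing $\Lambda$. Then $R$ is in the list of every vertex of $K'$ and every
vertex of type~3. By~(c), it is also in the list of every vertex of type~2 in~$K$.

\medskip\noindent
\emph{Case 2: $K'$ is a triangle and $|\Lambda|=3$.} Let the triangle be on the
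long words $x,y,z$. We claim that the $3$-set $\Lambda=\{x_1,y_1,z_1\}$ is the
required point. It is in the list of every vertex of $K'$ and, by~(c), of every
vertex of type~3 in $K$. Let $u=\{w,S\}\in K$ have type~2. If $w\notin\{x,y,z\}$,
then $\Lambda\subseteq S$ by~(b). Otherwise, say $w=x$. Then $\{y_1,z_1\}\subseteq
S$, by~(b) applied to $\{y,z\}$. Either way $\Lambda\subseteq\lambda(u)$, and so
$\Lambda\in L(u)$.

\medskip\noindent
\emph{Case 3: $K'$ is a star and $|\Lambda|\ge 3$.} Then the star has at least two
edges. Let $x$ be its center. The short word $x_1x_2$ is in the list of every
vertex of $K'$ and every vertex of type~3. Let $u=\{w,S\}\in K$ have type~2. If
$w\ne x$, then some edge of the star does not have $w$ as an end, and so $x_1\in S$
by~(b). Thus $x_1\in\lambda(u)$ whether or not $w=x$, and so $x_1x_2\in L(u)$.

\medskip\noindent
\emph{Case 4: $K'$ is empty.} It suffices to find a $2$-set $R$ that meets the label
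of every vertex of type~2 in $K$. If there are no such vertices, or if they all
have the same long word, then this is immediate.

So assume otherwise. If $\{w,S\}$ and $\{w',S'\}$ are adjacent vertices of type~2
with $w\ne w'$, then the $3$-set of one is in the list of the other, and is
therefore contained in both labels. Thus their labels share at least three
symbols. Fix two such vertices $u$ and $u'$ in $K$, and let $R$ be a $2$-set
contained in $\lambda(u)\cap\lambda(u')$. Let $v\in K$ have type~2. The long word
of $v$ differs from that of $u$ or from that of $u'$, say from that of $u$. Since
$|\lambda(u)|\le 4$, the label $\lambda(v)$ misses at most one symbol of
$\lambda(u)$. Hence it meets $R$.
\end{Proof}

\begin{cor}\label{c:frame}
The graph $H_g$ has a frame with $\Theta(g^4)$ members.
\end{cor}
\begin{Proof}
For each point $P$, let $F_P$ be the set of vertices with $P$ as an end. These sets
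are cliques, the vertex $\{P,Q\}$ lies in $F_P\cap F_Q$, and it lies in no other
of the sets. Let $K$ be a maximal clique, and let $P$ be the point given by
Lemma~\ref{l:helly}. Then $K\cup F_P$ is a clique, and so $F_P\subseteq K$.
\end{Proof}

\subsection{Regular Graphs}

The graph $H_g$ has only $\Theta(g^8)$ vertices. We could raise this to
$\Theta(g^{10})$ by joining a new clique of size $g^6$ to each member of the frame.
With a little more care, we can make the graph regular at the same time. We will
need the following special case of the Gale--Ryser theorem.

\begin{theorem}{\rm (\cite{Gale,Ryser})}\label{t:GR}
Let $d\ge a_1\ge\cdots\ge a_d\ge 0$ be integers such that
$\sum_{i\le j}a_i\le\sum_{i\le d}\min\{a_i,j\}$ for all $j\in[d]$. Then there is a
simple bipartite graph in which each side has degree sequence $a_1,\ldots,a_d$.
\end{theorem}

\begin{lemma}\label{l:regular}
Let $H$ be a $k$-bounded graph that has a frame $\cF$ with $t$ members, and let
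$d=17(2380k+1)$. Then there is a $d$-regular clique-complete graph whose order is
between $2dt$ and $3dt$.
\end{lemma}
\begin{Proof}
Let $\Omega$ be the set of $4$-element subsets of $[17]$, so that $|\Omega|=2380$.
Let $s=2380k+1$, so that $d=17s$. Blow up $H$ by replacing each vertex $v$ by the
clique $\{v\}\times\Omega$, and call the resulting vertices \emph{old}. The old
vertex $(v,A)$ has $b(v)=2380\,|N[v]|-1$ old neighbors. This number is odd and less
than $s$.

For each $F\in\cF$, add a set $X_F$ of $d$ \emph{new} vertices, with $s$ vertices of
each color $i\in[17]$. Add also a disjoint copy $X'_F$, in which the copy $x'$ of
$x$ has the same color as $x$. Since $2|V(H)|=\sum_{F}|F|\le kt$, the total number
of vertices is between $2dt$ and $3dt$. We add edges in three steps.

First, for each $F$, join every vertex of color $i$ in $X_F\cup X'_F$ to all $(v,A)$
with $v\in F$ and $i\in A$. Since $v$ is in exactly two members of $\cF$, each old
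vertex gains $2\cdot2\cdot4s=16s$ neighbors.

Second, for each old vertex $(v,A)$, choose one member $F$ that contains $v$. There
are $13s$ vertices $x\in X_F$ not yet adjacent to $(v,A)$. Choose $(s-b(v))/2$ of
them, and join $(v,A)$ to these and to their copies. Now every old vertex has
degree $d$.

Third, fix $F$ and let $M=2380|F|$; note that $M<s$. For $x\in X_F$, the vertices
$x$ and $x'$ have the same number $a(x)$ of old neighbors. All of these are in
$F\times\Omega$, and $4M/17\le a(x)\le M$. We claim that the numbers $a(x)$ satisfy
the condition of Theorem~\ref{t:GR}. This is clear for $j\ge M$. For $j<M$, the
left side is at most $jM$, while the right side is at least $d\cdot 4j/17=4sj$.
So there is a bipartite graph on $X_F\cup X'_F$ in which $x$ and $x'$ have degree
$a(x)$. Add the edges between $X_F$ and $X'_F$ that are \emph{not} in this graph.
Now every new vertex has degree $d$ as well.

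Let $K$ be a maximal clique of the resulting graph. We claim that there is a member
$F\in\cF$ and a set $I$ of at most two colors such that
\begin{equation}\label{e:contains}
   K\supseteq\{\,(v,A): v\in F,\ I\subseteq A\in\Omega\,\}.
\end{equation}
If $K$ has only old vertices, then it is the blow-up of a maximal clique of $H$,
and so it contains some $F\times\Omega$. Otherwise, the new vertices of $K$ lie in
one set $X_F\cup X'_F$. There are at most two of them, since this set induces a
bipartite graph. Let $I$ be the set of their colors. The old vertices of $K$ lie in
the clique $F\times\Omega$. Hence each vertex on the right of~(\ref{e:contains}) is
adjacent to all other vertices of $K$, and the claim follows by maximality.

Finally, consider two maximal cliques, with associated pairs $(F,I)$ and $(F',I')$.
Choose $v\in F\cap F'$, and choose $A\in\Omega$ that contains $I\cup I'$. Then both
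cliques contain $(v,A)$.
\end{Proof}

\begin{theorem}\label{t:example}
For infinitely many $n$, there is a regular graph of order $n$ and degree
$n-O(n^{3/5})$ that does not have two disjoint maximal independent sets. Further,
there is a constant $C$ such that $n^{4/7}\le f(n)\le Cn^{3/5}$ for all $n$.
\end{theorem}
\begin{Proof}
By Lemma~\ref{l:degree}, the graph $H_g$ is $cg^6$-bounded for some absolute integer
constant $c$. By Corollary~\ref{c:frame} and Lemma~\ref{l:regular}, there is a
regular clique-complete graph of degree $\Theta(g^6)$ and order
$n_g=\Theta(g^{10})$. Its complement proves the first statement.

The lower bound on $f(n)$ follows from Theorem~\ref{t:two}. For the upper bound we
may assume that $n$ is large, since $f(n)\le n$. Take the largest $g$ with
$n_g\le n$. Then $n/n_g$ is bounded, and Observation~\ref{o:blow} gives
$f(n)=O(g^6)=O(n^{3/5})$.
\end{Proof}

\section{Many Disjoint Sets}

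In this section we consider the case that $n$ is large compared with $k$. Here
Lemma~\ref{l:triples} says that the intersection graph of an optimal family has few
triangles for its degree. We can therefore use the sampling argument of Ajtai,
Koml\'os and Szemer\'edi~\cite{AKS}, together with the following result of Shearer.

\begin{theorem}{\rm (\cite{Shearer})}\label{t:shearer}
Let $\varphi(x)=(x\ln x-x+1)/(x-1)^2$, extended continuously to $[0,\infty)$. Then
$\varphi$ is positive, decreasing and convex, and every triangle-free graph with $N$
vertices and average degree $x$ has an independent set of size at least
$N\varphi(x)$.
\end{theorem}

\begin{theorem}\label{t:many}
If $G$ is a graph of order $n$ with $\delta(G)\ge n-k$, then
\[
   B(G)\ge\Bigl(\frac14-o(1)\Bigr)\frac{n\ln k}{k^2},
\]
where the $o(1)$ term depends only on $k$ and tends to $0$ as $k\to\infty$.
\end{theorem}
\begin{Proof}
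We may assume $k\ge3$. Let $H$ be the complement of $G$. Take an optimal clique
family of $H$, with $m$ members and load $r$, and let $X$ be its intersection graph.
Each member has at most $k$ vertices, and so $X$ has at most $mkr/2$ edges. By
Lemma~\ref{l:triples}, it has at most $k^{3/2}r^2m$ triangles.

Let $p=1/(rk^{3/4}\ln k)$ and $\varepsilon=1/\ln^2k$. Keep each vertex of $X$
independently with probability $p$. The expected number of surviving triangles is at
most $p^3k^{3/2}r^2m=\varepsilon pm$. Delete one vertex from each of them. This
leaves a triangle-free induced subgraph, say with $N$ vertices and $e$ edges, where
\[
   \E N\ge(1-\varepsilon)pm \qquad\mbox{and}\qquad \E e\le p^2mkr/2 .
\]
By Theorem~\ref{t:shearer}, we always have $\nu(H)\ge N\varphi(2e/N)$, where the
right side is read as $0$ if $N=0$. Take expectations, and apply Jensen's inequality
with each outcome weighted by $N/\E N$. This gives
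\[
   \nu(H)\ge \E N\cdot\varphi\Bigl(\frac{2\,\E e}{\E N}\Bigr)
   \ge(1-\varepsilon)\,pm\;\varphi\Bigl(\frac{pkr}{1-\varepsilon}\Bigr).
\]
Now $pkr=k^{1/4}/\ln k$, and $\varphi(x)=(1+o(1))\ln x/x$ as $x\to\infty$. So the
last expression is $(\frac14-o(1))(m/r)\ln k/k$. The result follows from
Observation~\ref{o:frac}.
\end{Proof}

We show next that Theorem~\ref{t:many} has the right order of magnitude. For this we
use Kim's lower bound on the Ramsey number $R(3,d)$.

\begin{theorem}{\rm (\cite{Kim})}\label{t:kim}
There is a constant $c$ with $0<c\le1$ such that, for all large $d$, some
triangle-free graph on $\lfloor cd^2/\ln d\rfloor$ vertices has independence number
at most $d$.
\end{theorem}

\begin{theorem}\label{t:sharp}
For all large $k$ and all $n\ge k^3/\ln k$, the minimum of $B(G)$ over the graphs $G$
of order $n$ with $\delta(G)\ge n-k$ is $\Theta(n\ln k/k^2)$.
\end{theorem}
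\begin{Proof}
The lower bound is Theorem~\ref{t:many}. For the upper bound, let
$d=\lfloor k/8\rfloor$, and let $J$ be the graph given by Theorem~\ref{t:kim}, say of
order $N$. The neighborhoods in $J$ are independent, and so $J$ has maximum degree at
most $d$.

For each vertex $x$ of $J$, let $K_x$ consist of the edges of $J$ at $x$ together with
$d$ new elements that belong to no other such set. Let $H_0$ be the graph on
$\bigcup_xK_x$ in which two elements are adjacent if they lie in a common $K_x$. Then
$H_0$ is $4d$-bounded, and its order $n_0$ satisfies $Nd\le n_0\le 3Nd/2$. In
particular, $n_0\le k^3/\ln k\le n$ for large $k$.

A clique of $H_0$ that contains a new element of $K_x$ is contained in $K_x$. Any
other clique is a set of pairwise incident edges of $J$, and these have a common
vertex since $J$ is triangle-free. So the maximal cliques of $H_0$ are exactly the
$K_x$. Since $K_x$ and $K_y$ are disjoint only if $x$ and $y$ are nonadjacent in $J$,
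we have $\nu(H_0)\le d$.

The disjoint union of $\lfloor n/n_0\rfloor$ copies of $H_0$ has order between $n/2$
and $n$. By Observation~\ref{o:blow}, there is therefore an $8d$-bounded graph $H$ of
order $n$ with
\[
   \nu(H)\le \frac{dn}{n_0}\le\frac{n}{N}=O\Bigl(\frac{n\ln k}{k^2}\Bigr).
\]
The complement of $H$ is the required graph.
\end{Proof}

\section{Open Questions}

By Observation~\ref{o:limit} and Theorem~\ref{t:example}, we have
$f(n)=n^{\theta+o(1)}$ for a constant $\theta$ with $4/7\le\theta\le3/5$. Thus the
correct exponent is neither $1/2$ nor $2/3$, but its value remains open.

\begin{question}
Is $\theta=4/7$? Equivalently, are there $k$-bounded clique-complete graphs of order
$k^{7/4-o(1)}$ for arbitrarily large $k$?
\end{question}

We also do not know the order of the minimum of $B(G)$ when $n$ lies between
$k^{7/4}$ and $k^3/\ln k$. In this range Theorems~\ref{t:two} and~\ref{t:many} both
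apply, and they agree up to a logarithmic factor at $n=k^{5/2}$. It would be
interesting to know whether the bound $n\ln k/k^2$ is still of the right order at that
point.

\begin{thebibliography}{99}

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi,
\emph{A note on Ramsey numbers},
J. Combin. Theory Ser. A \textbf{29} (1980), 354--360.

\bibitem{Berge}
C.~Berge,
\emph{Hypergraphs: Combinatorics of finite sets},
North-Holland, 1989.

\bibitem{CH}
E.J. Cockayne and S.T. Hedetniemi,
\emph{Disjoint independent dominating sets in graphs},
Discrete Math. \textbf{15} (1976), 213--222.

\bibitem{DK}
P.~Dorbec and F.~Kaci,
\emph{Disjoint maximal independent sets in graphs and hypergraphs},
Discuss. Math. Graph Theory (2023), hal-03641758.

\bibitem{EHP}
P.~Erd\H{o}s, A.M. Hobbs, and C.~Payan,
\emph{Disjoint cliques and disjoint maximal independent sets of vertices in graphs},
Discrete Math. \textbf{42} (1982), 57--61.

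\bibitem{Gale}
D.~Gale,
\emph{A theorem on flows in networks},
Pacific J. Math. \textbf{7} (1957), 1073--1082.

\bibitem{GH}
W.~Goddard and M.A. Henning,
\emph{Thoroughly distributed colorings},
arXiv:1609.09684 (2016).

\bibitem{HLR}
M.A. Henning, C.~L\"owenstein, and D.~Rautenbach,
\emph{Remarks about disjoint dominating sets},
Discrete Math. \textbf{309} (2009), 6451--6458.

\bibitem{Kim}
J.H. Kim,
\emph{The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$},
Random Structures Algorithms \textbf{7} (1995), 173--207.

\bibitem{LMS}
C.L. Lucchesi, C.P. de~Mello, and J.L. Szwarcfiter,
\emph{On clique-complete graphs},
Discrete Math. \textbf{183} (1998), 247--254.

\bibitem{Payan}
C.~Payan,
\emph{Coverings by minimal transversals},
Discrete Math. \textbf{23} (1978), 273--277.

\bibitem{Ryser}
H.J. Ryser,
\emph{Combinatorial properties of matrices of zeros and ones},
Canad. J. Math. \textbf{9} (1957), 371--377.

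\bibitem{Schaudt}
O.~Schaudt,
\emph{On disjoint maximal independent sets in graphs},
Inform. Process. Lett. \textbf{115} (2015), 23--27.

\bibitem{SU}
E.R. Scheinerman and D.H. Ullman,
\emph{Fractional graph theory},
Wiley, 1997.

\bibitem{Shearer}
J.B. Shearer,
\emph{A note on the independence number of triangle-free graphs},
Discrete Math. \textbf{46} (1983), 83--87.

\end{thebibliography}
\end{document}
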